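\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Expander pruning, induced subgraphs and the optimal loss in the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of the spectral gap of a graph can be recovered after edge deletions by passing to a large induced subgraph. If a graph with spectral gap $\lambda$ loses edges of sufficiently small total weight $w$, then removing vertices of measure at most $4w/(\delta\lambda)$ restores the gap to $(1-\delta)\lambda$. The usual pruning theorems preserve conductance and only guarantee a gap of order $\lambda^2$. For unweighted graphs, the removed set can be maintained online in amortized time independent of the size of the graph. We then show that, for weighted graphs, the bound on the removed measure is optimal and the best possible relative loss $\delta$ is of order $1/\log^2(1/\eps)$, where $\eps$ is the ratio of $w/\lambda$ to the total measure.
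\end{abstract}

\section{Introduction}

Expanders tolerate faults: after a small fraction of the edges is deleted, a large induced subgraph is still an expander. Statements of this kind go back to work on fault tolerant networks by Alon/Chung \cite{AC88} and Upfal \cite{Upf94}, see also \cite{BBCES06,Kri19,LS20}. Under the name of expander pruning, they have become a basic tool for dynamic graph algorithms \cite{NSW17,SW19}. The standard version is due to Saranurak/Wang \cite{SW19}. It says that, after a small number $w$ of edge deletions in a graph of conductance $\phi$, one can remove a set of volume at most $8w/\phi$ and be left with conductance at least $\phi/6$.

These results measure expansion by cuts. The relaxation time of the random walk, however, is governed by the spectral gap $\lambda$. Passing from the gap to the conductance and back by Cheeger's inequality, the theorem above yields a subgraph with gap at least $\lambda^2/288$, and control of the conductance alone cannot avoid this square. For $d$-regular graphs whose non-trivial adjacency eigenvalues are much smaller than $d$, one can instead discard vertices of low degree, as in \cite{Upf94,Ofe07}. This does not cover small gaps, and the resulting loss does not tend to zero with the fraction of deleted edges. Thus the problem arises whether pruning can preserve the spectral gap itself. To our knowledge, this was not known in general even up to a constant factor. We solve the problem here with a factor tending to one.

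We first give a criterion for an induced subgraph to have gap at least $(1-\delta)\lambda$. The difficulty is that an induced subgraph carries Neumann boundary conditions, for which eigenvalues do not interlace and are not monotone in the subgraph. We therefore cut along a level set of a supersolution. The edges lost in this way all lead to larger values, so the function remains a supersolution on the subgraph. This controls the part of the graph near the deleted edges, while the original gap controls the rest.

We then construct the supersolution by a local procedure. This gives our main result, Theorem~\ref{thm:pruning}: it suffices to remove a set of measure $4w/(\delta\lambda)$. The set only grows as further edges are deleted and, for unweighted graphs and fixed $\delta$, it is maintained in amortized time $O(1/\lambda^2)$. If $\eps$ denotes the ratio of $w/\lambda$ to the total measure, then $\delta$ can be taken of order $1/\log^2(1/\eps)$. In particular, a Ramanujan graph of fixed degree which loses a vanishing fraction of its edges contains an almost spanning induced subgraph which is almost Ramanujan.

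In the last section, we show that both bounds are of the right order for weighted graphs. Most notably, the logarithm cannot be avoided. There are graphs in which the deletion of a single edge forces a relative loss of order $1/\log^2(1/\eps)$, even if one may remove a fraction of order $1/\log(1/\eps)$ of the total measure.

\section{The Setting}

We use the notation of \cite{KLW21}. Let $X$ be a finite set with at least two elements and let $m\colon X\to(0,\infty)$, viewed as a measure. A \emph{graph} over $(X,m)$ is a symmetric function $b\colon X\times X\to[0,\infty)$ which vanishes on the diagonal. It is \emph{unweighted} if it takes values in $\{0,1\}$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $\ell^2$ and $\ell^1$ norms with respect to $m$.

For $Y\subseteq X$ and $f\colon Y\to\R$, we let
\[
Q_{b,Y}(f)=\sum_{\{x,y\}\subseteq Y}b(x,y)(f(x)-f(y))^2,
\]
where the sum is over unordered pairs, and
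\[
\Var_Y(f)=\min_{c\in\R}\|f-c\|^2=\|f\|^2-\frac1{m(Y)}\Big(\sum_{x\in Y}f(x)m(x)\Big)^2 .
\]
The \emph{spectral gap} $\lambda(b,Y)$ of the subgraph induced by $Y$ is the infimum of $Q_{b,Y}(f)/\Var_Y(f)$ over all non-constant $f$. It is the second smallest eigenvalue of the form $Q_{b,Y}$ on $\ell^2(Y,m)$, and it is $\infty$ if $Y$ is a single vertex.

Let $\deg(x)=\sum_y b(x,y)$. The choice $m=1$ gives the combinatorial Laplacian and $m=\deg$ gives the normalized Laplacian. We always keep the original measure on subgraphs. Since $\Var_Y$ is monotone in $m$, in the case $m=\deg$ our lower bounds also hold when the subgraph is normalized by its own degrees.

Deleting edges means passing to a graph $b'\le b$, so we also allow weights to be lowered. We denote the weight lost at $x$ and the total \emph{deleted weight} by
\[
\kappa(x)=\sum_{y\in X}(b-b')(x,y)\qquad\text{and}\qquad w=\frac12\sum_{x\in X}\kappa(x).
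\]
The symbol $\deg$ always refers to $b$. Given a number $\lambda$ with $0<\lambda\le\lambda(b,X)$, we let
\[
\eps=\frac{w}{\lambda\, m(X)} .
\]

The \emph{conductance} of $b$ is the minimum of $Q_{b,X}(1_S)/m(S)$ over all $S$ with $0<m(S)\le m(X)/2$. The following example shows why preserving it is not enough.

\begin{example}[Conductance does not detect the loss]
Let $X=\{0,1,\dots,n\}$ with $m(j)=1$ for $j\ge1$ and with $m(0)>n$ as large as we like. Let $b'$ be the path through $0,1,\dots,n$ with unit weights. Let $b$ arise from $b'$ by adding weight $1/n$ between $0$ and each $j\geq1$. Then $w=1$, and the conductance only drops from $2/n$ to $1/n$. On the other hand, $\lambda(b,X)\ge1/n$, while the test function $f(j)=j$ gives $\lambda(b',X)\le6/n^2$.
\end{example}

\section{The spectral gap via supersolutions}\label{sec:criterion}

In this section, we prove the criterion announced in the introduction. We fix $b'\le b$, a number $0<\lambda\le\lambda(b,X)$ and $0<\delta<1$, and we set
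\begin{equation}\label{eq:parameters}
\lambda'=\Big(1-\frac\delta2\Big)\lambda,\qquad L=\frac7{\sqrt\delta},\qquad s=e^{-3L}.
\end{equation}

\begin{definition}
The \emph{excess} of $h\colon X\to[0,1]$ at $x\in X$ is
\[
r_h(x)=\lambda'm(x)h(x)+\kappa(x)(1-h(x))+\sum_{y\in X}b'(x,y)(h(y)-h(x)).
\]
We call $h$ a \emph{supersolution} if $r_h(x)\le s\lambda m(x)$ whenever $h(x)<1$. We call $h$ a \emph{subsolution} if $r_h(x)\ge s\lambda m(x)/2$ whenever $h(x)>0$.
\end{definition}

Thus, a deleted edge is treated as though it led to a vertex with value $1$. Multiplying $b$, $b'$ and $m$ by a common factor changes neither these notions nor the spectral gaps nor $\eps$. Hence, we may assume $m(X)=1$ when convenient.

We start with two inequalities of Hardy type. The first is the ground state transform, see Chapter~4 of \cite{KLW21}. The second comes from the known device of taking the square root of a positive function, see \cite{Fit00,KPP18}. We include the short proofs.

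\begin{lemma}\label{lem:Hardy}
Let $Y\subseteq X$ and $H\colon Y\to(0,\infty)$. For $x\in Y$, let
\[
W(x)=\frac1{H(x)}\sum_{y\in Y}b'(x,y)(H(x)-H(y)).
\]
Then, for all $f\colon Y\to\R$,
\begin{itemize}
\item[\textup{(a)}] $\displaystyle\sum_{x\in Y}W(x)f(x)^2\le Q_{b',Y}(f)$,
\item[\textup{(b)}] $\displaystyle\sum_{\{x,y\}\subseteq Y}b'(x,y)\,|f(x)f(y)|\,\log^2\frac{H(x)}{H(y)}\le4Q_{b',Y}(f)-2\sum_{x\in Y}W(x)f(x)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\colon Y\to(0,\infty)$, we have
\[
(f(x)-f(y))^2-(u(x)-u(y))\Big(\frac{f(x)^2}{u(x)}-\frac{f(y)^2}{u(y)}\Big)
=u(x)u(y)\Big(\frac{f(x)}{u(x)}-\frac{f(y)}{u(y)}\Big)^2\ge0.
\]
Summing against $b'$ gives
\[
Q_{b',Y}(f)\ge\sum_{x\in Y}f(x)^2\sum_{y\in Y}b'(x,y)\Big(1-\frac{u(y)}{u(x)}\Big).
\]
The choice $u=H$ proves (a). For $u=\sqrt H$, the identity $2(1-\sqrt a)=(1-a)+(1-\sqrt a)^2$ yields
\[
2Q_{b',Y}(f)\ge\sum_{x\in Y}W(x)f(x)^2+\sum_{x\in Y}\sum_{y\in Y}b'(x,y)f(x)^2\Big(1-\sqrt{H(y)/H(x)}\Big)^2 .
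\]
Let $\tau=\log(H(x)/H(y))$. In the last sum, the pair $\{x,y\}$ contributes $b'(x,y)$ times
\begin{align*}
f(x)^2(1-e^{-\tau/2})^2+f(y)^2(1-e^{\tau/2})^2
&\ge2|f(x)f(y)|\big(e^{\tau/2}+e^{-\tau/2}-2\big)\\
&\ge\frac{\tau^2}2|f(x)f(y)|.
\end{align*}
This proves (b).
\end{proof}

We now split a function into a part near the deleted edges and a part away from them. This is the IMS localization technique, see \cite{CFKS87}, with a cutoff which is linear in $\log H$. Part (b) of the lemma bounds the localization error.

\begin{theorem}[Supersolutions and the spectral gap]\label{thm:criterion}
Let $h$ be a supersolution with $\|h\|_1\le s\,m(X)$ and let $Y=\{x\in X\mid h(x)<1\}$. Then,
\[
\lambda(b',Y)\ge(1-\delta)\lambda .
\]
\end{theorem}

\begin{proof}
We assume $m(X)=1$ and write $Q=Q_{b',Y}$. Let $g\colon Y\to\R$ satisfy $\sum_Y gm=0$ and $\|g\|=1$. We have to show $Q(g)\ge(1-\delta)\lambda$, so we may assume $Q(g)\le\lambda$.

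For $x\in Y$, let
\[
\beta(x)=\kappa(x)+\sum_{y\notin Y}b'(x,y)
\]
be the weight which $x$ loses through deletion and pruning together. Let $H=h+s$ on $Y$ and let $W$ be as in Lemma~\ref{lem:Hardy}. Since $h=1$ outside of $Y$, the supersolution property at $x\in Y$ reads
\[
\sum_{y\in Y}b'(x,y)(H(x)-H(y))\ge\lambda'm(x)h(x)-s\lambda m(x)+\beta(x)(1-h(x)).
\]
Using $\lambda'\le\lambda$ and then $H\ge s$, we obtain on $Y$
\begin{equation}\label{eq:W}
W\ge\Big(\lambda'-\frac{2s\lambda}H\Big)m+\beta\,\frac{1-h}H\ge-2\lambda m+\beta\,\frac{1-h}H .
\end{equation}

We define
\[
\alpha=\frac\pi{2L}\min\big\{L,\max\{0,2L+\log H\}\big\},\qquad g_1=g\cos\alpha,\qquad g_2=g\sin\alpha .
\]
Then $g_1$ is supported in $\{H<e^{-L}\}$, $g_2$ is supported in $\{H>e^{-2L}\}$ and $\|g_1\|^2+\|g_2\|^2=1$. We prove the following claims:
\begin{itemize}
\item[(a)] $Q(g_1)+Q(g_2)\le Q(g)+20\lambda/L^2$.
\item[(b)] $Q(g_1)\ge\lambda\|g_1\|^2-14\lambda e^{-L}$.
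\item[(c)] $Q(g_2)\ge\lambda'\|g_2\|^2-2\lambda e^{-L}$.
\end{itemize}

For claim (a), we note that
\begin{align*}
\sum_{i=1}^2(g_i(x)-g_i(y))^2
&=(g(x)-g(y))^2+2g(x)g(y)\big(1-\cos(\alpha(x)-\alpha(y))\big)\\
&\le(g(x)-g(y))^2+\frac{\pi^2}{4L^2}|g(x)g(y)|\log^2\frac{H(x)}{H(y)} .
\end{align*}
We sum this against $b'$. By \eqref{eq:W}, the right hand side of Lemma~\ref{lem:Hardy}~(b) for $f=g$ is at most $4Q(g)+4\lambda\le8\lambda$. As $2\pi^2\le20$, claim (a) follows.

For claim (b), we use the gap of the original graph. By Lemma~\ref{lem:Hardy}~(a) and \eqref{eq:W},
\[
\sum_Y\beta\,\frac{1-h}H\,g^2\le Q(g)+2\lambda\le3\lambda .
\]
On the support of $g_1$ we have $(1-h)/H\ge e^L/2$, so that $\sum_Y\beta g_1^2\le6\lambda e^{-L}$. We extend $g_1$ by zero to $X$ and apply $(a-a')^2\le2a^2+2a'^2$ to all edge weight which is counted in $Q_{b,X}$ but not in $Q$. This gives
\[
Q_{b,X}(g_1)\le Q(g_1)+2\sum_Y\beta g_1^2\le Q(g_1)+12\lambda e^{-L}.
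\]
Next, $g$ has mean zero and $|g_1-g|\le|g|1_{\{H>e^{-2L}\}}$. By the Cauchy--Schwarz and Markov inequalities and $\|H\|_1\le2s$,
\[
\Big(\sum_Xg_1m\Big)^2\le m(\{H>e^{-2L}\})\le2se^{2L}=2e^{-L}.
\]
Therefore, $Q_{b,X}(g_1)\ge\lambda\Var_X(g_1)\ge\lambda\|g_1\|^2-2\lambda e^{-L}$, which proves claim (b).

Claim (c) follows from Lemma~\ref{lem:Hardy}~(a) and the first inequality in \eqref{eq:W}, since $s/H\le e^{-L}$ on the support of $g_2$.

Finally, $L\ge7$ implies $16e^{-L}\le1/L^2$. Hence, the three claims give
\[
\frac{Q(g)}\lambda\ge1-\frac\delta2-16e^{-L}-\frac{20}{L^2}\ge1-\frac\delta2-\frac{21}{49}\,\delta\ge1-\delta. \qedhere
\]
\end{proof}

\section{Spectral pruning}

It remains to find a supersolution which equals $1$ only on a small set. We obtain it by raising a subsolution until it is also a supersolution. We keep the notation of Section~\ref{sec:criterion}. The following estimate will prevent the subsolution from growing too much.

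\begin{lemma}\label{lem:sub}
Let $m(X)=1$. Then every subsolution $h$ satisfies
\[
\frac\delta2\|h\|^2+\|h\|_1\Big(\frac s2-\|h\|_1\Big)\le2\eps .
\]
\end{lemma}

\begin{proof}
Since $h\ge0$, we have $(h(x)-h(y))^2\le h(x)^2+h(y)^2$ and thus
\[
Q_{b,X}(h)\le Q_{b',X}(h)+\sum_X\kappa h^2 .
\]
Since $h\le1$, we have $\sum_X\kappa h\le2w=2\eps\lambda$. Consequently,
\begin{align*}
\frac{s\lambda}2\|h\|_1\le\sum_Xh\,r_h
&=\lambda'\|h\|^2+\sum_X\kappa h-\sum_X\kappa h^2-Q_{b',X}(h)\\
&\le\lambda'\|h\|^2+2\eps\lambda-Q_{b,X}(h)\\
&\le\lambda'\|h\|^2+2\eps\lambda-\lambda\big(\|h\|^2-\|h\|_1^2\big).
\end{align*}
Dividing by $\lambda$ gives the statement.
\end{proof}

We now come to the main result. The case $T=1$ covers a single set of deletions.

\begin{theorem}[Spectral pruning]\label{thm:pruning}
Let $b$ be a graph over $(X,m)$ with $\lambda(b,X)\ge\lambda>0$ and let $0<\delta<1$. Let $b=b_0\ge b_1\ge\dots\ge b_T$ be graphs and let $w_t$ be the weight deleted in passing from $b$ to $b_t$. Suppose that
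\[
w_T\le e^{-50/\sqrt\delta}\,\lambda\,m(X).
\]
Then there are sets $\emptyset=K_0\subseteq K_1\subseteq\dots\subseteq K_T\subseteq X$, where $K_t$ does not depend on $b_{t+1},\dots,b_T$, such that for all $t$
\begin{itemize}
\item[\textup{(a)}] $m(K_t)\le\dfrac{4w_t}{\delta\lambda}$,
\item[\textup{(b)}] $\lambda(b_t,X\setminus K_t)\ge(1-\delta)\lambda$.
\end{itemize}
If $b$ is unweighted, $m=\deg$ and each step deletes one edge, then a deterministic algorithm with access to the adjacency lists maintains these sets using $O(e^{42/\sqrt\delta}\,T/\lambda^2)$ operations in total.
\end{theorem}

\begin{proof}
We first assume $m(X)=1$ and let $\eps_t=w_t/\lambda$. By \eqref{eq:parameters}, we have $s^2=e^{-42/\sqrt\delta}$ and thus
\begin{equation}\label{eq:small}
\eps_t<s^2/32 .
\end{equation}
The excess with respect to a graph $b'\le b$ can be written as
\[
r_h(x)=\lambda'm(x)h(x)+\deg(x)(1-h(x))-\sum_{y\in X}b'(x,y)(1-h(y)).
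\]
Hence, $r_h(x)$ does not decrease when we lower $b'$ or raise $h(y)$ for $y\ne x$. Moreover, raising $h(x)$ by $a\geq 0$ lowers $r_h(x)$ by at most $a\deg(x)$.

We start with $h=0$, which is both a subsolution and a supersolution for $b_0$. At time $t$ we replace $b_{t-1}$ by $b_t$. By the above, $h$ remains a subsolution. Then, as long as there is a vertex $x$ with $h(x)<1$ and $r_h(x)>s\lambda m(x)$, we \emph{push} at $x$, that is, we raise $h(x)$ by
\[
\min\Big\{1-h(x),\ \frac{s\lambda m(x)}{2\deg(x)}\Big\}.
\]
Each vertex can be pushed only finitely often. Thus, the procedure stops at a supersolution $h_t$ for $b_t$. We let $K_t=\{h_t=1\}$. These sets are increasing, as $h$ is never lowered.

If we carry out each push continuously, then $h$ is a subsolution at every moment. Indeed, the excess at the pushed vertex $x$ stays above $s\lambda m(x)/2$ and no other excess decreases. By Lemma~\ref{lem:sub} and \eqref{eq:small}, no subsolution satisfies $\|h\|_1=s/4$. Since $\|h\|_1$ starts at $0$ and varies continuously, it stays below $s/4$. Applying Lemma~\ref{lem:sub} again, we obtain
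\begin{equation}\label{eq:bounds}
\|h_t\|^2\le\frac{4w_t}{\delta\lambda}\qquad\text{and}\qquad\|h_t\|_1\le\frac{8w_t}{s\lambda}.
\end{equation}
Now (a) follows from $m(K_t)\le\|h_t\|^2$ and (b) follows from Theorem~\ref{thm:criterion}. The procedure and the bounds \eqref{eq:bounds} are invariant under a common scaling of the weights and the measure, so we can drop the assumption $m(X)=1$.

For the last statement, we store $h$ and $r_h$, which initially vanish, and a list of the vertices at which a push is due. A deletion changes the excess at two vertices, and a push at $x$ costs $O(\deg(x))$ operations. A push at $x$ either puts $x$ into $K_T$, which happens at most once, or raises $\|h\|_1$ by $s\lambda\deg(x)/2$. By (a) and \eqref{eq:bounds}, the sum of $\deg(x)$ over all pushes is therefore at most
\[
\frac{4T}{\delta\lambda}+\frac{16T}{s^2\lambda^2}.
\]
As $\lambda\le2$ for $m=\deg$ and $s^2\le\delta$, this gives the stated bound.
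\end{proof}

Choosing $\delta=2500/\log^2(1/\eps)$, we obtain the following consequence.

\begin{corollary}[Pruning with vanishing loss]\label{cor:log}
Let $b'\le b$ be graphs over $(X,m)$ with $\lambda(b,X)\ge\lambda>0$. Suppose that the deleted weight is at most $\eps\lambda m(X)$, where $0<\eps<e^{-50}$. Then there is $K\subseteq X$ with
\[
m(K)\le\eps\log^2(1/\eps)\,m(X)\qquad\text{and}\qquad
\lambda(b',X\setminus K)\ge\Big(1-\frac{2500}{\log^2(1/\eps)}\Big)\lambda .
\]
\end{corollary}

For regular graphs, this controls both ends of the spectrum. The case $\rho=2\sqrt{d-1}$ is the statement on Ramanujan graphs from the introduction.

\begin{corollary}[Regular graphs]
Consider an unweighted $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest, lie in $[-\rho,\rho]$ with $\rho<d$. Delete at most $\eps(d-\rho)n$ edges, where $0<\eps<e^{-50}$. Then one can remove at most $\eps\log^2(1/\eps)\,n$ vertices so that the following holds. If $A$ is the adjacency matrix of the remaining graph, with diagonal entries added to make all row sums equal to $d$, then the eigenvalues of $A$, apart from the largest, lie in
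\[
\Big[-\rho,\ \rho+\frac{2500\,(d-\rho)}{\log^2(1/\eps)}\Big].
\]
\end{corollary}

\begin{proof}
We apply Corollary~\ref{cor:log} with $m=1$ and $\lambda=d-\rho$, and let $Y=X\setminus K$. The form $Q_{b',Y}$ has the matrix $dI-A$, which gives the upper bound. Extending $f$ by zero, we have $Q_{b',Y}(f)\le Q_{b,X}(f)\le(d+\rho)\|f\|^2$, which gives the lower bound.
\end{proof}

\begin{rem}
Placing sources at the deleted edges and a small sink at every vertex is an idea from the flow problem in \cite{SW19}. Local pushes are familiar from \cite{ACL06} and from the divisible sandpile \cite{LP09}. What preserves the gap here is the additional term $\lambda'mh$ in the excess. The theorem of \cite{SW19} also bounds the number of edges leaving the removed set by $4w$, and its bounds are better when the conductance is much larger than $\lambda$. Thus, Theorem~\ref{thm:pruning} does not contain it. We have not tried to optimize numerical constants.
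\end{rem}

\section{Optimality}

In this section, we show that the removed measure in Theorem~\ref{thm:pruning} and the loss in Corollary~\ref{cor:log} are optimal up to constant factors. We take $\lambda=\lambda(b,X)$ in the definition of $\eps$. For the removed measure, two vertices suffice.

\begin{example}[The removed measure]
Let $X$ consist of two vertices of measures $\mu\le1/2$ and $1-\mu$, joined by an edge of weight $\mu(1-\mu)$, so that $\lambda=1$. Let $\delta<1/2$ and multiply the weight by $1-2\delta$. The gap drops to $1-2\delta$, so a vertex has to be removed. As $w=2\delta\mu(1-\mu)$, its measure is at least $w/(2\delta\lambda)$. For small $\mu$, the hypothesis of Theorem~\ref{thm:pruning} is satisfied.
\end{example}

For the loss in the gap, we construct a cascade. The graph contains many pairs of paths, and each pair carries a test function whose Rayleigh quotient is close to the gap. Deleting one edge lowers the quotient for the longest pair. This can only be repaired by removing an end vertex of that pair, which in turn lowers the quotient for the next pair.

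\begin{theorem}[The logarithmic loss is necessary]\label{thm:lower}
There are graphs $b'\le b$ which differ in a single edge, with $\eps>0$ arbitrarily small, such that
\[
\lambda(b',X\setminus K)\le\Big(1-\frac1{4000\log^2(1/\eps)}\Big)\lambda(b,X)
\]
for every $K\subseteq X$ with $m(K)\le m(X)/(25\log(1/\eps))$.
\end{theorem}

\begin{proof}
Let $k\ge5$, $Z=(\mathbb Z/2\mathbb Z)^k$ and $n=2^k-1$. Let $\chi_1,\dots,\chi_n\colon Z\to\{\pm1\}$ be the non-trivial characters of $Z$. We set
\[
\theta=\frac1{1000n^2}\qquad\text{and}\qquad\theta_i=(n+i)\theta\quad\text{for }0\le i\le n .
\]
The set $X$ consists of $Z$ and of the triples $(i,\sigma,j)$ with $1\le i\le n$, $\sigma\in\{\pm1\}$ and $0\le j\le i$. For fixed $i$ and $\sigma$, we call these triples an \emph{arm} of index $i$, and we call $(i,\sigma,i)$ its \emph{tip}. For $z\in Z$ and $j<i$, we let
\[
m(z)=\frac{8n-16}{n+1},\qquad m(i,\sigma,j)=4^{-j},\qquad m(i,\sigma,i)=2\cdot4^{-i}.
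\]
Every arm has measure at most $3/2$, so $m(X)\le11n$. The graph $b$ has the following edges:
\begin{itemize}
\item Each $z\in Z$ is joined to $(i,\chi_i(z),0)$ with weight $8/(n+1)$, for every $i$.
\item For $j<i$, the vertex $(i,\sigma,j)$ is joined to $(i,\sigma,j+1)$ with weight $4^{-j}$.
\item For $i<n$, each tip of index $i$ is joined to each tip of index $i+1$ with weight $\theta_i4^{-i}$. The two tips of index $1$ are joined with weight $\theta_0$, and the two tips of index $n$ with weight $\theta_n4^{-n}$.
\end{itemize}
The graph $b'$ arises by deleting the edge between the two tips of index $n$. We prove the following claims:
\begin{itemize}
\item[(a)] $\lambda(b,X)\ge1+9.5\,\theta$.
\item[(b)] If $m(X\setminus Y)<1/2$, then $\lambda(b',Y)\le1+9\theta$.
\end{itemize}

We start with claim (a). By the min-max principle, it suffices to bound the Rayleigh quotient from below on the hyperplane of all $f$ with $\sum_{z\in Z}f(z)=0$. We write such a function as
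\[
f|_Z=\sum_{i=1}^nc_i\chi_i,\qquad f(i,\sigma,j)=2^j(p_{i,j}+\sigma q_{i,j}),
\]
and we put $p_{i,-1}=0$ and $q_{i,-1}=2c_i$. Then
\begin{equation}\label{eq:norm}
\|f\|^2=\sum_{i=1}^n\Big((2n-4)q_{i,-1}^2+2\sum_{j=0}^{i-1}(p_{i,j}^2+q_{i,j}^2)+4(p_{i,i}^2+q_{i,i}^2)\Big).
\end{equation}
We compute $Q_{b,X}(f)-\|f\|^2$ in three parts. By orthogonality of characters, the edges at $Z$ and the measure of $Z$ contribute
\[
\sum_{i=1}^n\big(16c_i^2+8p_{i,0}^2+8q_{i,0}^2-16c_iq_{i,0}\big).
\]
Next, by the identity $(u-2v)^2=2(u-v)^2-u^2+2v^2$, the edges and the measure of the two arms of index $i$ contribute
\[
4\sum_{j=1}^i\big((p_{i,j}-p_{i,j-1})^2+(q_{i,j}-q_{i,j-1})^2\big)-4p_{i,0}^2-4q_{i,0}^2 .
\]
Finally, the four edges between the tips of indices $i$ and $i+1$ contribute
\[
4\theta_i\big((p_{i,i}-2p_{i+1,i+1})^2+q_{i,i}^2+4q_{i+1,i+1}^2\big),
\]
and the two remaining edges contribute $16\theta_0q_{1,1}^2+4\theta_nq_{n,n}^2$. Let $a_i=4\theta_i+16\theta_{i-1}$ and
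\[
E_i=4\sum_{j=0}^i\big((p_{i,j}-p_{i,j-1})^2+(q_{i,j}-q_{i,j-1})^2\big)+a_iq_{i,i}^2 .
\]
Adding the three parts, we find
\begin{equation}\label{eq:squares}
Q_{b,X}(f)-\|f\|^2\ge\sum_{i=1}^nE_i,
\end{equation}
with equality if all $p_{i,j}$ vanish. Since $n\ge31$, we have $19.5\,\theta_i\le a_i\le20\,\theta_i$.

Summing the increments of $p$ from $j=-1$ and those of $q$ from $j=i$, the Cauchy--Schwarz inequality gives
\[
\max_jp_{i,j}^2+\max_jq_{i,j}^2\le\Big(\frac{i+1}4+\frac1{a_i}\Big)E_i .
\]
In the $i$-th term of \eqref{eq:norm}, the coefficients of the $q_{i,j}^2$ add up to $2(n+i)$ and those of the $p_{i,j}^2$ add up to less. Moreover,
\[
2(n+i)\Big(\frac{i+1}4+\frac1{a_i}\Big)\le2n^2+\frac2{19.5\,\theta}\le\frac1{9.5\,\theta}.
\]
Thus $9.5\,\theta\|f\|^2\le\sum_iE_i$, and claim (a) follows from \eqref{eq:squares}.

We now prove claim (b). Let $m(X\setminus Y)<1/2$ and suppose that $\lambda(b',Y)>1+9\theta$. The vertices of $Z$ and the tips of index $1$ have measure at least $1/2$, so they belong to $Y$.

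We observe that if $Y$ contains a tip, then it contains the whole arm. Otherwise, let $i$ be the index of the arm and let $S$ be the longest final segment of the arm which lies in $Y$. The only edges between $S$ and $Y\setminus S$ are edges between tips, so
\[
Q_{b',Y}(1_S)\le2\theta_i4^{-i}+2\theta_{i-1}4^{1-i}\le5\theta_i\,m(S).
\]
As $m(S)\le3/2\le m(Y)/2$, we have $\Var_Y(1_S)\ge m(S)/2$. This gives $\lambda(b',Y)\le10\theta_i<1$, a contradiction.

Now let $i$ be the largest index for which both tips lie in $Y$. Let $f=\chi_i/2$ on $Z$, let $f(i,\sigma,j)=\sigma2^j$ on the two arms of index $i$ and let $f=0$ elsewhere. By the observation, $f$ is supported in $Y$, and it has mean zero. In the coordinates above, $q_{i,j}=1$ for all $j$ and all other coordinates vanish. Hence, \eqref{eq:norm} and the case of equality in \eqref{eq:squares} give
\[
\Var_Y(f)=\|f\|^2=2(n+i)\qquad\text{and}\qquad Q_{b,X}(f)=\|f\|^2+a_i .
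\]
If $i<n$, then a tip of index $i+1$ is missing from $Y$, and its two edges to the tips of index $i$ contribute $2\theta_i$ to $Q_{b,X}(f)$. If $i=n$, then the deleted edge contributes $4\theta_n$. In both cases,
\[
Q_{b',Y}(f)\le\|f\|^2+a_i-2\theta_i\le\|f\|^2+18\theta_i=(1+9\theta)\Var_Y(f).
\]
This contradiction proves claim (b).

To conclude, we note that $\eps\le w\le4^{-n}$, so that $\log(1/\eps)\ge n$ and $\eps\to0$ as $k\to\infty$. If $m(K)\le m(X)/(25\log(1/\eps))$, then $m(K)\le11/25<1/2$. By the two claims,
\[
\frac{\lambda(b',X\setminus K)}{\lambda(b,X)}\le\frac{1+9\theta}{1+9.5\,\theta}\le1-\frac\theta4\le1-\frac1{4000\log^2(1/\eps)}. \qedhere
\]
\end{proof}

Combining Corollary~\ref{cor:log} and Theorem~\ref{thm:lower}, the worst case relative loss in the spectral gap is of order $1/\log^2(1/\eps)$ whenever the fraction of the measure which may be removed lies between $\eps\log^2(1/\eps)$ and $1/(25\log(1/\eps))$.

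\begin{rem}
The graphs in Theorem~\ref{thm:lower} have rational weights and satisfy $\deg\le5m$. After scaling and adding loops, they are multigraphs whose measure is the degree. The proof uses vertices of very different measures. We do not know whether the loss can be smaller for unweighted graphs of bounded degree.
\end{rem}

\end{document}
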